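\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}

\title{The Approximability of Border Minimization Is Polylogarithmic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the border minimization problem from microarray design. It asks for a placement of $n$ strings on a square grid in which neighboring strings are close, and is thus a two-dimensional analogue of the traveling salesman problem. The best known approximation ratio was $O(n^{1/4}\log n)$, while a constant ratio had not been ruled out. We show that the answer is polylogarithmic. We give a deterministic $O(\log n)$-approximation for both synchronous and asynchronous synthesis, and for placing the points of an arbitrary metric. Our main result is a lower bound of the same form. Every constant ratio is NP-hard, and for some $c>0$ there is no $(\log n)^c$-approximation unless NP has quasi-polynomial time algorithms. This holds for binary strings under either kind of synthesis, and for points in Euclidean space. The proof repeats a matching gadget at many scales, and uses quantitative differentiation to find a scale at which a cheap placement must solve it.
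\end{abstract}

\section{Introduction}

A DNA microarray is a square grid with one string, called a probe, in each cell. The probes are grown in parallel. In each round, a mask exposes some of the cells to light, and these cells receive one more letter. Light leaks across the border between exposed and covered cells, so the designer wants the masks to have short borders~\cite{HHLP,KMPRZ}.

The border length depends on which probes are neighbors. For example, take the probes AA, AC, CA and CC on a $2\times2$ array. With AA and CC in opposite corners, neighboring probes differ in four letters altogether. With AA next to CC, they differ in six.

On an array with a single row, this is a traveling salesman path problem and has a $3/2$-approximation~\cite{LWXY}. On a square array, all known ratios are polynomial in the number of probes, and to our knowledge no superconstant lower bound was known. In this paper we determine the best achievable ratio up to the exponent of a logarithm. We first define the problems, and then describe the results in Section~\ref{sec:results}.

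\subsection{Model}

Let $n=N^2$. The \emph{grid} has cells $\{0,\dots,N-1\}^2$, and its edges join horizontally or vertically adjacent cells. A \emph{placement} of $n$ objects, which need not be distinct, puts one object in each cell.

\medskip\noindent\textbf{Metric placement.}
The objects are points of a metric space. The \emph{length} of a grid edge is the distance between the points at its ends. We want a placement of minimum \emph{cost}, which is the total length of the edges.

\medskip\noindent\textbf{Synchronous border minimization.}
This is metric placement for strings of equal length under Hamming distance~\cite{HHLP,KRD}.

\medskip\noindent\textbf{Asynchronous border minimization.}
Here we choose a placement of the given strings, a common supersequence of them, and an embedding of each string as a subsequence of it~\cite{KMPRZ,LWXY}. An edge costs the number of positions of the supersequence that are used by exactly one of its two strings. Again we minimize the total.

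\subsection{Our contributions and techniques}\label{sec:results}

Table~\ref{tab} lists our results. Each of them applies to all three problems.

\begin{table}[h]
\centering
\caption{Approximation ratios on a square array. Here $c>0$ is an absolute constant.}\label{tab}
\medskip
\begin{tabular}{|l|l|l|}
\hline
& Previously & This paper\\
\hline
Hardness & NP-hard~\cite{KRD,LPWY,BMP} & every constant, unless $\mathbf{P}=\mathbf{NP}$\\
& & $(\log n)^c$, unless $\mathbf{NP}\subseteq\mathbf{DTIME}(2^{\mathrm{polylog}\,n})$\\
& & Theorem~\ref{thm:hard}\\
\hline
Algorithm & $O(n^{1/4}\log n)$~\cite{LPWY,BMP} & $O(\log n)$\\
& & Theorem~\ref{thm:alg}\\
\hline
\end{tabular}
\end{table}

Most of the work goes into the lower bound. We start from a matching problem that we call a \emph{junction}, in which incoming strands must be wired to outgoing strands using few pairs of colors. We then build a Euclidean point set that repeats the junction at $k$ widely separated scales. A good wiring yields a placement of cost $O(n)$, whatever $k$ is. Its rows follow the strands and serve all scales at once, and its columns pay only $O(n/k)$ per scale.

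An arbitrary placement need not resemble this one. However, if it is cheap, then at some scale one distinguished coordinate is nearly affine on many squares of the grid. We read a short list of color pairs along the level lines of this coordinate. Moving across the level lines then gives an approximate wiring that uses only these pairs.

The algorithm is much simpler. It approximates the metric by a tree, and lays the tree out along a space-filling order of the grid.

\subsection{Related work}

Hannenhalli et al.~\cite{HHLP} introduced the synchronous problem. Kundeti, Rajasekaran and Dinh~\cite{KRD} proved it NP-hard and gave an $O(\sqrt n)$-approximation. The asynchronous problem is due to Kahng et al.~\cite{KMPRZ}. Li et al.~\cite{LWXY} approximated it within $O(\sqrt n\log^2n)$. Li, Popa, Wong and Yung~\cite{LPWY} proved NP-hardness and improved the ratio to $O(n^{1/4}\log^2n)$. Their placement step gives $O(n^{1/4}\log n)$ for any metric.

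The closest work is that of Buzatu, Micl\u{a}u\c{s} and Popa~\cite{BMP}. They reach $O(n^{1/4}\log n)$ for the asynchronous problem by using a single tree for both placement and alignment, and they show that the one-dimensional problem is APX-hard. Our algorithm follows theirs except for the order in which the cells are filled. Tree embeddings have been combined with space-filling curves for the reverse problem of arranging a graph in a grid metric~\cite{RV,GS}. Metric placement is also a case of the metric quadratic assignment problem, which Hassin, Levin and Sviridenko~\cite{HLS} studied for several classes of graphs.

Our lower bound uses two ideas from elsewhere. Compounding a small loss over many levels goes back to the hardness of group Steiner tree, due to Halperin and Krauthgamer~\cite{HK}. Passing to a scale at which a map is nearly affine is a standard way of proving that good embeddings do not exist~\cite{BK,CKN}. It has been applied to Lipschitz bijections onto a grid by Dymond, Kalu\v{z}a and Kopeck\'a~\cite{DKK}.

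\section{Junctions as the basic gadget}

\begin{definition}
A \emph{junction} is a finite set $Z$ of \emph{strands}, where each strand $z$ has a \emph{type} $\tau(z)$, an \emph{entry color} $\alpha(z)$ and an \emph{exit color} $\omega(z)$. A \emph{wiring} is a permutation $\pi$ of $Z$ that preserves types. It \emph{uses} the color pairs $(\alpha(z),\omega(\pi(z)))$ for $z\in Z$. For a set $P$ of color pairs and $B\subseteq Z$, let
\[
\mathcal N_P(B)=\{z'\in Z:\ \tau(z)=\tau(z')\text{ and }(\alpha(z),\omega(z'))\in P\text{ for some }z\in B\}.
\]
\end{definition}

By Hall's theorem, some wiring uses only pairs from $P$ if and only if $|\mathcal N_P(B)|\ge|B|$ for all $B$. We need a gap version of this question whose parameters are polynomially related.

\begin{lemma}\label{lem:junction}
For every integer $M\ge2$ there is an integer $a\le M^{O(1)}$ with the following property. A 3SAT formula of size $m\ge2$ can be turned, in time $m^{M^{O(1)}}$, into a junction with $|Z|\ge m$ and $a$ dividing $|Z|$, such that:
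\begin{itemize}
\item If the formula is satisfiable, some wiring uses at most $|Z|/a$ pairs.
\item Otherwise, for every set $P$ of at most $M|Z|/a$ pairs, some $B\subseteq Z$ has $|B|-|\mathcal N_P(B)|\ge|Z|/a$.
\end{itemize}
\end{lemma}

\begin{proof}
A Label Cover instance is a bipartite graph with a map $\rho_e$ from left labels to right labels on each edge $e=uv$. A labeling satisfies $e$ if $\rho_e$ sends the label of the left vertex $u$ to that of the right vertex $v$. The value of the instance is the largest fraction of edges satisfied by a labeling.

We use the following consequence of the PCP theorem and parallel repetition~\cite{ALMSS,Raz,Feige}. There is a constant $\gamma<1$ such that, for every $r$, the formula can be turned in time $m^{O(r)}$ into an instance on a simple graph with left degree $3^r$, right degree $5^r$, $7^r$ left labels and $2^r$ right labels. Its value is $1$ if the formula is satisfiable, and at most $\gamma^r$ otherwise.

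Take $r=O(\log M)$ with $\gamma^r<1/(576M^2)$. Replace each left vertex by $24M\cdot3^r$ twins and each right vertex by $24M\cdot5^r$ twins, and take $m$ disjoint copies of the result. Neither operation changes the value. The graph is now regular of degree $D=24M\cdot15^r$, with $\nu\ge\max(D,m)$ vertices on each side. Let $\Sigma$ be the set of left labels.

\emph{The junction.} Choose a prime $q$ between $\nu|\Sigma|$ and $2\nu|\Sigma|$. Identify the pairs $(v,h)$, consisting of a right vertex and a right label, with distinct elements of $\mathbb F_q$. The strands are the triples $(\psi,e,i)$, where $\psi$ is a polynomial over $\mathbb F_q$ of degree at most $D$, $e=uv$ is an edge, and $i\in\Sigma\cup\{*\}$. The type of such a strand is $(\psi,e)$. The colors are as follows, where $i\in\Sigma$ and colors of different formats are distinct:
\begin{align*}
\alpha(\psi,e,*)&=(\psi,u), & \alpha(\psi,e,i)&=\bigl(v,\ \rho_e(i),\ \psi(v,\rho_e(i))\bigr),\\
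\omega(\psi,e,*)&=(\psi,v), & \omega(\psi,e,i)&=\bigl(u,\ i,\ (\psi(v',\rho_{uv'}(i)))_{v'\sim u}\bigr).
\end{align*}
There are $\nu Dq^{D+1}$ types. Put $a=D(|\Sigma|+1)/3$, so that $|Z|/a=3\nu q^{D+1}$.

\emph{Satisfiable formulas.} Fix a labeling that satisfies every edge. Within type $(\psi,uv)$, swap $*$ with the label of $u$, and fix the other strands. One pair used by the swap depends only on $(\psi,u)$, and the other only on $(\psi,v)$. This accounts for $2\nu q^{D+1}$ pairs. The pair used by a fixed strand is determined by $e$, $i$ and $D$ field elements. There are at most $\nu D|\Sigma|q^D\le\nu q^{D+1}$ such pairs.

\emph{Unsatisfiable formulas.} Let $|P|\le3M\nu q^{D+1}$. Define the lists
\[
\Lambda_\psi(u)=\{i\in\Sigma:\ ((\psi,u),\omega(\psi,e,i))\in P\},\qquad
\Lambda_\psi(v)=\{h:\ ((v,h,\psi(v,h)),(\psi,v))\in P\}.
\]
The first list does not depend on the choice of the edge $e$ at $u$. We discard three sets of types $(\psi,e)$, where $e=uv$.
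\begin{enumerate}
\item Discard the type if $P$ contains $((\psi,u),(\psi,v))$, or contains $(\alpha(\psi,e,i),\omega(\psi,e,i'))$ for labels with $\rho_e(i)\ne\rho_e(i')$. Such a pair names $u$ and $v$. It also determines $\psi$, in the second case because it gives the values of $\psi$ at $D+1$ distinct points. So we discard a fraction of at most $3M/D\le1/8$ of the types.
\item Discard the type if $|\Lambda_\psi(u)|+|\Lambda_\psi(v)|>24M$. All the lists together have size at most $|P|$, so this sum averages at most $3M$ over the types. We discard a fraction of at most $1/8$.
\item Discard a remaining type if $\rho_e(\Lambda_\psi(u))$ meets $\Lambda_\psi(v)$. For such a type, random labels from the two lists satisfy $e$ with probability at least $1/(12M)^2$. If a quarter of all types were discarded here, some $\psi$ would give a labeling of value at least $1/(576M^2)$. So the fraction is below $1/4$.
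\end{enumerate}
At least half of the types survive. In a surviving type, let $I=\{i\in\Sigma:\rho_e(i)\in\rho_e(\Lambda_\psi(u))\}$. The pairs in $P$ lead from $*$ only to $\Lambda_\psi(u)\subseteq I$. From $i\in I$ they do not lead to $*$, and they lead only to labels with the same projection as $i$. Hence $\mathcal N_P(I\cup\{*\})\subseteq I$ within this type. The union $B$ of these sets $I\cup\{*\}$ has $|B|-|\mathcal N_P(B)|\ge\nu Dq^{D+1}/2\ge|Z|/a$.
\end{proof}

\section{Hardness results}\label{sec:hard}

Fix an integer $C\ge2$. We build a Euclidean instance whose optimum is at most $8n$ if the formula is satisfiable, and more than $Cn$ otherwise. We pass to strings at the end of the section.

\subsection{Construction}

Let $c_0$ be the constant of Lemma~\ref{lem:smooth} below, and let $c_1,c_2$ be large absolute integer constants. Constants hidden by $O(\cdot)$ are absolute, and in Sections~\ref{sec:tools} and~\ref{sec:sound} they do not depend on $c_1$ or $c_2$. Put $\lambda=c_0C$ and $M=c_1\lambda C$, and take $a$ and the junction from Lemma~\ref{lem:junction}. Set
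\[
\sigma=\frac1{c_2Ca^2},\qquad A=\frac{40}{\sigma^2},\qquad K=4\lambda aA,\qquad
\epsilon=(\lambda aA)^{-5},\qquad k=(\lambda aA)^{25}.
\]
Thus $k=C^{O(1)}$. We assume that the formula has size $m\ge k$.

Replace every strand by $A$ copies with the same type and colors, and let $W$ be the new number of strands. Then $W\ge k$, and $40a$ divides $W$. If the formula is satisfiable, a wiring uses at most $W/(aA)$ pairs. If it is not, then
\begin{equation}\label{eq:hall}
|P|\le\frac{MW}{aA}\quad\Longrightarrow\quad |B|-|\mathcal N_P(B)|\ge\frac Wa\ \text{ for some set $B$ of strands.}
\end{equation}

Let $N=W^{k+1}$ and $\ell_j=N/W^j$. A \emph{point} is a tuple $(x,z_1,\dots,z_{k+1})$, consisting of a \emph{position} $x\in\{0,\dots,N-1\}$ and $k+1$ strands. There are $N^2$ points, and exactly $\ell_j$ of them share any given $x,z_1,\dots,z_j$.

At level $j$, cut the positions into intervals of length $40a\ell_j$, called \emph{periods}. The \emph{phase} of $x$ is its scaled offset from the center of its period:
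\[
t_j(x)=\frac{x\bmod 40a\ell_j}{\ell_j}-20a\ \in[-20a,20a).
\]
Each attribute $\chi\in\{\alpha,\tau,\omega\}$ is fully visible on an interval $I_\chi$ of phases, and fades out next to it:
\[
I_\alpha=[-20a+1,-1],\quad I_\tau=[-7,7],\quad I_\omega=[1,20a-1],\qquad
\varphi_\chi(t)=\max\{0,1-\dist(t,I_\chi)\}.
\]
Put $\Gamma_j=aA\ell_j/k$. We represent a point by the vector
\[
x\,\mathbf e_0+\sum_{j=1}^k\frac{\ell_j}{k}\,\mathbf e_{j,z_j}
+\sum_{j=1}^k\ \sum_{\chi\in\{\alpha,\tau,\omega\}}\Gamma_j\,\varphi_\chi(t_j(x))\,\mathbf e_{j,\chi,\chi(z_j)},
\]
where the vectors $\mathbf e$ with distinct subscripts are orthonormal. We call the three parts the position, strand and attribute terms. The last strand $z_{k+1}$ only supplies multiplicity.

\begin{lemma}\label{lem:yes}
If the formula is satisfiable, some placement costs at most $8n$.
\end{lemma}

\begin{proof}
Take the wiring $\pi$ of Lemma~\ref{lem:junction}, applied copy by copy. List the strands as $z^{(0)},\dots,z^{(W-1)}$ so that strands using the same pair are consecutive, and so are the $A$ copies of each original strand. Let the row number $y$ have digits $y_1,\dots,y_{k+1}$ in base $W$, most significant first. In cell $(x,y)$, place the point with position $x$ and with
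\[
z_j=z^{(y_j)}\ \text{ if }t_j(x)<0,\qquad z_j=\pi(z^{(y_j)})\ \text{ if }t_j(x)\ge0 .
\]
Column $x$ receives each point of position $x$ once, so this is a placement.

Along a row, each attribute term is a multiple of one fixed unit vector. Indeed, $\pi$ preserves types, $\varphi_\alpha$ vanishes for $t\ge0$, and $\varphi_\omega$ vanishes for $t\le0$. Each coefficient changes by at most $\Gamma_j/\ell_j=aA/k$ per step. The position and attribute terms together therefore move by at most $\sqrt{1+3k(aA/k)^2}\le2$ per step. The $j$th strand term changes at most $N/(20a\ell_j)$ times, by $\sqrt2\ell_j/k$ each time. So a row costs at most $3N$.

Along a column, the digit $y_j$ runs through the list $N/(W\ell_j)$ times. The $j$th strand term thus costs at most $\sqrt2N/k$. At most one color term of level $j$ is nonzero, and it changes at most $N/(aA\ell_j)$ times, again for a cost of at most $\sqrt2N/k$. The type term changes at most $N/(A\ell_j)$ times, for a cost of at most $\sqrt2aN/k$, but it is nonzero in less than a $1/a$ fraction of the columns. Summing over $j$, the columns cost at most $3\sqrt2n<5n$ in total.
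\end{proof}

\subsection{Functions of small variation}\label{sec:tools}

The \emph{variation} of a real function $g$ on a graph is the sum of $|g(u)-g(v)|$ over its edges $uv$. We need two facts saying that a function of small variation is simple at most scales.

For a dyadic square $Q$, let $3Q$ be the concentric square of three times its side. Dorronsoro's theorem~\cite{Dor} (see~\cite{Orp} for this form) states that every $\lambda$-Lipschitz function $G:\mathbb R^2\to\mathbb R$ and every dyadic square $Q_0$ satisfy
\begin{equation}\label{eq:dor}
\sum_{Q\subseteq Q_0\text{ dyadic}}\ \frac1{|Q|}\,\min_{f\text{ affine}}\int_{3Q}|G-f|^2=O(\lambda^2|Q_0|).
\end{equation}
We combine it with the usual Lipschitz truncation by a maximal function~\cite{AF}. Half-open dyadic squares are identified with the sets of integer points in them.

\begin{lemma}\label{lem:smooth}
There is an absolute integer constant $c_0$ such that the following holds with $\lambda=c_0C$. Let $g$ have variation at most $Cn$ on the grid, and let $0<\epsilon\le1$. Call a dyadic square $Q$ of side $S$, with $3Q$ inside the grid, \emph{smooth} if
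\[
\sum_{v\in3Q}|g(v)-f(v)|\le\epsilon S^3
\]
for some affine $f$ whose partial derivatives are at most $\lambda$ in absolute value. Call it \emph{rough} otherwise. There is a set $\Omega$ of at least $n/2$ cells such that the areas of the rough squares that meet $\Omega$ and have side at least $\lambda^2/\epsilon$ sum to $O((\lambda/\epsilon)^4n)$.
\end{lemma}

\begin{proof}
Let $\Omega$ consist of the cells that lie in no subsquare $R$ of the grid on which $g$ has variation above $18C|R|$. By the Vitali covering lemma, the other cells are covered by the triples of disjoint such squares. Hence they number at most $9n/18$.

Let $u\in\Omega$ lie in a subsquare $R$ of side $s$. Joining two random cells of $R$ along a row and a column shows that their values differ by at most $18Cs$ on average. Apply this to a chain of nested squares from $R$ down to $\{u\}$, halving the side (rounded up) each time. The differences between consecutive means are bounded by a geometric series, so
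\begin{equation}\label{eq:mean}
\frac1{|R|}\sum_{v\in R}|g(v)-g(u)|=O(Cs).
\end{equation}
Two cells of $\Omega$ lie in a common subsquare whose side is at most twice their distance. So for large $c_0$, the function $g$ is $\lambda/2$-Lipschitz on $\Omega$. Extend it from $\Omega$ to a $\lambda/2$-Lipschitz function $G$ on the plane, and put $H=\lambda\,\dist(\cdot,\Omega)$.

Let $\delta=\epsilon/c'$ for a large absolute constant $c'$; we take $c_0\ge c'$. The best $L^2$ affine approximation to $G$ on $3Q$ has slope $O(\lambda)$. If its error exceeds $\delta S$ somewhere on $3Q$, then it exceeds $\delta S/2$ on an area of at least a constant times $(\delta S/\lambda)^2$. In that case $Q$ contributes at least a constant times $\delta^4|Q|/\lambda^2$ to~\eqref{eq:dor}. The same applies to $H$. So, apart from squares of total area $O((\lambda/\epsilon)^4n)$, there are affine $f,h$ with $|G-f|\le\delta S$ and $|H-h|\le\delta S$ on $3Q$.

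It remains to show that such a square $Q$ is not rough if $S\ge\lambda^2/\epsilon$ and $Q$ contains a cell $u\in\Omega$. We may assume that $3Q$ lies inside the grid. For $v\in3Q$, the point $v'=u-(v-u)/2$ also lies in $3Q$. Since $H(u)=0$ and $H\ge0$, we get $h(v)=3h(u)-2h(v')\le5\delta S$. Thus every cell of $3Q$ is within $6\delta S/\lambda$ of $\Omega$.

Tile $3Q$ by dyadic squares of side between $\delta S/(2\lambda)$ and $\delta S/\lambda$, noting that $\delta S/\lambda\ge1$. Each tile lies in a subsquare of side $O(\delta S/\lambda)$ that meets $\Omega$. By~\eqref{eq:mean} and the Lipschitz property of $G$, the average of $|g-G|$ on the tile is $O(\delta S)$. Hence $\sum_{3Q}|g-f|=O(\delta S^3)$, which is at most $\epsilon S^3$ for large $c'$. Finally, the partial derivatives of $f$ are at most $\lambda/2+\delta\le\lambda$ in absolute value.
\end{proof}

Closeness on average does not exclude thin spikes. We control them by a standard bound on prominences. In a real sequence $(g_i)$, call $i$ a \emph{peak of height at least $\delta$} if it is the leftmost maximum of an interval whose two end values are at most $g_i-\delta$. Its \emph{height} is the largest such $\delta$. A \emph{turn} is a peak of $(g_i)$ or of $(-g_i)$.

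\begin{lemma}\label{lem:turn}
The heights of all turns of a sequence sum to at most its variation.
\end{lemma}

\begin{proof}
Let $i$ be a peak of height $\delta$, and let $g_i-\delta<y<g_i$. Then $i$ is the leftmost maximum of the maximal run of values above $y$ that contains it, and this run ends with a step down across $y$. Different peaks give different runs. Integrating over $y$ bounds the heights of the peaks by the total descent. Likewise, the heights of the peaks of $(-g_i)$ sum to at most the total ascent.
\end{proof}

We apply this along lines in many directions. For $\mu\in\{i/K:|i|\le K\}$ and an integer $x_0$, consider the lattice path that visits the rows in order, entering row $y$ in column $x_0+\lfloor\mu(y-1)\rfloor$ and leaving it in column $x_0+\lfloor\mu y\rfloor$. We call this path a \emph{line}, and the cell at which it leaves row $y$ its \emph{cell in row $y$}.

The lines with a fixed $\mu$ form a \emph{family}. They are edge-disjoint, at most two of them pass through any cell, and each meets any square in a subpath. Together with their transposes we have $4K+2$ families, among them the rows and the columns.

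\subsection{Analysis}\label{sec:sound}

Suppose that the formula is unsatisfiable and that some placement costs at most $Cn$. We reach a contradiction in four steps. We identify each cell with the point placed in it, and write $g(u)$ for the position of the point in cell $u$. Then $g$ has variation at most $Cn$. Let $\Omega$ be the set given by Lemma~\ref{lem:smooth}.

\subsubsection*{Step 1: Choosing a level}

For $1\le j\le k+1$, let $S_j$ be the power of two in $[aA\ell_j,2aA\ell_j)$. Let $Y_j$ be the set of cells whose dyadic square of side $S_j$ meets $\Omega$. These sets decrease with $j$, and each has at least $n/2$ elements.

A \emph{block} of level $j$ consists of the points with position in a given level-$j$ period and with given strands $z_1,\dots,z_{j-1}$. It has $40aW\ell_j^2$ points. Since $40a\ell_{j+1}$ divides $\ell_j$, a block of level $j+1$ lies inside one block of level $j$, and both $z_j$ and $\lfloor t_j\rfloor$ are constant on it.

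For a uniformly random point, let $\xi_j$ be the density of $Y_j$ in its level-$j$ block, and let $\xi'_j$ be the density of $Y_j$ in its level-$(j+1)$ block. We track five quantities for $1\le j\le k$.
\begin{itemize}
\item $L_j$ is the number of edges of length at least $\Gamma_j$. The thresholds decrease geometrically, so $\sum_j\Gamma_jL_j\le2Cn$.
\item $\Pi_j$ is the number of edges whose ends differ in $(z_1,\dots,z_j)$. Such an edge has length at least $\ell_j/k$, so $\sum_j(\ell_j/k)\Pi_j\le2Cn$.
\item $T_j$ is the number of turns of $g$ of height at least $\ell_j/2$, summed over all lines. By Lemma~\ref{lem:turn}, $\sum_j\ell_jT_j=O(KCn)$.
\item $U_j$ is the area of the rough squares of side $S_j$ that meet $\Omega$. Since $S_j\ge W\ge\lambda^2/\epsilon$, we have $\sum_jU_j=O((\lambda/\epsilon)^4n)$.
\item $V_j=\E(\xi'_j-\xi_j)^2=\E(\xi'_j)^2-\E\xi_j^2$. As $0\le\xi_{j+1}\le\xi'_j\le1$, we have $\E(\xi'_j)^2\le\E\xi_{j+1}^2+2|Y_j\setminus Y_{j+1}|/n$. Telescoping gives $\sum_jV_j\le3$.
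\end{itemize}
By Markov's inequality, some level $j$ contributes at most a $6/k$ fraction of each of the five sums. Fix it, and drop the subscript $j$ from everything but $z_j$. Then $\ell\ge k$ and
\begin{equation}\label{eq:level}
L=O\Bigl(\frac{Cn}{aA\ell}\Bigr),\quad \Pi=O\Bigl(\frac{Cn}{\ell}\Bigr),\quad
T=O\Bigl(\frac{KCn}{k\ell}\Bigr),\quad U=O(\sigma n),\quad \sqrt V=O(\sigma).
\end{equation}
Call the edges counted by $L$ \emph{long}. The following is immediate from the definition of the vectors, since $\ell_{j-1}/k\ge\Gamma$.

\begin{observation}\label{obs}
Along a path with no long edge, $z_1,\dots,z_{j-1}$ are constant. If moreover all cells of the path have phase in $I_\chi$, then $\chi(z_j)$ is constant along it.
\end{observation}

\subsubsection*{Step 2: Finding sloped squares}

Call a dyadic square $Q$ of side $S$ \emph{good} if it meets $\Omega$, is smooth, and $3Q$ contains at most $\epsilon S$ of the turns counted by $T$. The cells of $Y$ outside good squares number at most
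\[
O(SN)+U+9TS/\epsilon=O(\sigma n).
\]
The first term accounts for squares near the boundary of the grid, and $S/N\le2aA/W$.

For each good square, fix an affine $f$ as in Lemma~\ref{lem:smooth}. Call a cell of $3Q$ \emph{deviant} if $|g-f|>\sigma^2\ell$ there. Call a cell of $Q$ \emph{stray} if $|g-f|>\ell$ there. By the choice of $\epsilon$, the number of deviant cells is at most
\begin{equation}\label{eq:dev}
\frac{\epsilon S^3}{\sigma^2\ell}\le\frac{\sigma^2\ell^2}{16\lambda^2}.
\end{equation}

\begin{lemma}\label{lem:stray}
In each family, at most $\ell/\lambda$ lines contain a stray cell of a given good square.
\end{lemma}

\begin{proof}
Let a line contain a stray cell $v$, and consider the $\lfloor\ell/(4\lambda)\rfloor$ cells of the line on either side of $v$. They lie in $3Q$, and on them $f$ is within $\ell/4$ of $f(v)$.

Suppose that each side has a cell that is not deviant. At these two cells $g$ is within $\ell/2$ of $f(v)$, so the line has a turn of height at least $\ell/2$ between them. This happens on at most $\epsilon S$ lines. Otherwise the line contains at least $\ell/(8\lambda)$ deviant cells, which by~\eqref{eq:dev} happens on at most $\sigma^2\ell/\lambda$ lines. The total is at most $\ell/\lambda$.
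\end{proof}

Call a good square \emph{sloped} if some partial derivative of $f$ is at least $\sigma$ in absolute value.

\begin{lemma}\label{lem:sloped}
All but $O(\sigma Cn)$ cells of $Y$ lie in sloped squares.
\end{lemma}

\begin{proof}
Let $Q$ be good but not sloped. Tile it by dyadic squares of side $s\in[20\sigma\ell,40\sigma\ell)$. We claim that every tile contains at least $s/4$ of the edges counted by $\Pi$. The total area of such squares $Q$ is then at most $4s\Pi=O(\sigma Cn)$.

If the claim fails for a tile, then $(z_1,\dots,z_j)$ is constant on at least three quarters of its rows and on one of its columns. These rows therefore share one value of $(z_1,\dots,z_j)$. By~\eqref{eq:dev}, they contain at least $s^2/2$ cells that are not deviant. The positions of these cells lie in an interval of length $2\sigma s+2\sigma^2\ell$. Only $\ell$ points share a position and $z_1,\dots,z_j$, so
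\[
\frac{s^2}2\le\ell\,(2\sigma s+3\sigma^2\ell)\le\frac{s^2}{10}+\frac{3s^2}{400},
\]
which is false.
\end{proof}

\subsubsection*{Step 3: Recording color pairs}

Let $Q$ be sloped, with $f(x,y)=px+p'y+p''$. Assume $|p|\ge|p'|$; otherwise exchange rows and columns in everything that concerns $Q$. Thus $\sigma\le|p|\le\lambda$. Choose the family whose $\mu$ is within $1/K$ of $-p'/p$. On a line of this family, $f$ varies by at most $\lambda S/K+4\lambda\le\ell$ over the rows that meet $Q$.

There are $O(\lambda S/(a\ell))$ periods that, viewed as real intervals, meet $f(Q)$. Fix one of them, with center $X$, and call $(f(v)-X)/\ell$ the \emph{nominal phase} of a cell $v$. An \emph{entry candidate} is a line of the family that contains no stray cell of $Q$, and whose nominal phase stays in $[-20a+3,-8]$ over the rows that meet $Q$. An \emph{exit candidate} is defined in the same way with $[8,20a-3]$. Candidates are allowed to miss $Q$.

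Both intervals have length at least $7a+2$, and consecutive lines differ in $f$ by $|p|\le\lambda$. By Lemma~\ref{lem:stray}, there are at least $7a\ell/\lambda-1-\ell/\lambda\ge a\ell/\lambda$ candidates of each kind. From each kind pick one with the fewest long edges inside $Q$. We call these two lines the entry and exit \emph{sentinels} of the period.

Now take each row in which the cells $v$ and $v'$ of the entry and exit sentinels both lie in $Q$. Record the pair
\[
\bigl(\alpha(z_j(v)),\ \omega(z_j(v'))\bigr)
\]
for the block that contains $v$. Do this for all sloped squares and all their periods, and let $P(\beta)$ be the set of pairs recorded for the block $\beta$. Call $\beta$ \emph{light} if $|P(\beta)|\le MW/(aA)$.

\begin{lemma}\label{lem:light}
At least $5/6$ of the blocks are light.
\end{lemma}

\begin{proof}
Inside $Q$ a sentinel has no stray cell. Its positions therefore stay in the chosen period, with phase in $I_\alpha$ for an entry sentinel and in $I_\omega$ for an exit sentinel. The rows that produce a record form an interval. By Observation~\ref{obs}, the block and the pair can change from one of these rows to the next only if one of the two sentinels crosses a long edge inside $Q$.

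The candidate sets of $Q$ are disjoint sets of edge-disjoint lines. Hence all sentinels of $Q$ together contain at most a $\lambda/(a\ell)$ fraction of the long edges in $Q$. Adding one initial record for each period of each square, we obtain from~\eqref{eq:level}
\[
\sum_\beta|P(\beta)|\le\frac{\lambda L}{a\ell}+\frac n{S^2}\cdot O\Bigl(\frac{\lambda S}{a\ell}\Bigr)
=O\Bigl(\frac{\lambda Cn}{a^2A\ell^2}\Bigr).
\]
There are $n/(40aW\ell^2)$ blocks, so the average of $|P(\beta)|$ is $O(\lambda CW/(aA))$. Since $M=c_1\lambda C$, the lemma follows from Markov's inequality when $c_1$ is large.
\end{proof}

\subsubsection*{Step 4: Crossing the junction}

For each light block $\beta$, take a set $B(\beta)$ given by~\eqref{eq:hall} for $P(\beta)$. We define two sets of points in light blocks. A point of $\beta$ belongs to $\In$ if its phase is in $[-5,-4)$ and $z_j\in B(\beta)$. It belongs to $\Out$ if its phase is in $[4,5)$ and $z_j\in\mathcal N_{P(\beta)}(B(\beta))$.

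\begin{lemma}\label{lem:upper}
$|Y\cap\In|-|Y\cap\Out|\le O(\sigma Cn)$.
\end{lemma}

\begin{proof}
For a cell $u$ of a sloped square $Q$, let $u'$ be its translate along the row by the integer nearest to $9\ell/p$. Put $r=40a\ell/\sigma$. Discard a cell $u\in Y\cap\In$ in any of the following cases.
\begin{itemize}
\item It lies in no sloped square. Lemma~\ref{lem:sloped} bounds the number of such cells.
\item It is within distance $r$ of the boundary of its square, or of a long edge in its row. There are $O(r(n/S+L))=O(Cn/(\sigma A))=O(\sigma Cn)$ such cells.
\item Its row contains a stray cell of its square, or $u$ or $u'$ is deviant. By Lemma~\ref{lem:stray} and~\eqref{eq:dev}, there are $O(\sigma n)$ such cells.
\item Its phase is within $3\sigma^2$ of $-5$ or $-4$. All positions are equally frequent, so there are $O(\sigma n)$ such cells.
\end{itemize}
For each remaining cell $u$, the cell $u'$ lies in the same square. So $u'\in Y$, and $u\mapsto u'$ is injective on the remaining cells. It suffices to show that $u'\in\Out$.

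We have $|g(u')-g(u)-9\ell|\le2\sigma^2\ell+\lambda\le3\sigma^2\ell$. Hence $u'$ has phase in $[4,5)$, in the same period as $u$. This period contains $f(u)$, so it has sentinels. Let $v$ and $v'$ be their cells in the row of $u$. At these cells $f$ is within $40a\ell$ of $f(u)$, so they are within distance $r$ of $u$. Therefore the row segment from $v$ to $v'$ lies in $Q$, and it has no long edge and no stray cell.

The nominal phase increases along this segment and is within $1$ of the true phase. It lies in $[-6,-3]$ at $u$ and in $[3,6]$ at $u'$. So the segment stays in one period and visits $v,u,u',v'$ in this order. Its phases lie in $I_\alpha$ from $v$ to $u$, in $I_\tau$ from $u$ to $u'$, and in $I_\omega$ from $u'$ to $v'$. By Observation~\ref{obs}, the four cells belong to one block $\beta$, and
\[
\tau(z_j(u))=\tau(z_j(u')),\qquad
\bigl(\alpha(z_j(u)),\omega(z_j(u'))\bigr)=\bigl(\alpha(z_j(v)),\omega(z_j(v'))\bigr)\in P(\beta).
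\]
Since $z_j(u)\in B(\beta)$, this gives $u'\in\Out$.
\end{proof}

On the other hand, $\In$ is noticeably larger than $\Out$, and $Y$ is spread almost evenly within the blocks.

\begin{lemma}\label{lem:lower}
$|Y\cap\In|-|Y\cap\Out|\ge n/(120a^2)-O(\sigma n)$.
\end{lemma}

\begin{proof}
Let $w=\mathbf 1_{\In}-\mathbf 1_{\Out}$. This function is constant on the blocks of level $j+1$, and $|w|\le1$. By the Cauchy--Schwarz inequality,
\[
\E[w\mathbf 1_Y]=\E[w\xi']\ge\E[w\xi]-\sqrt V.
\]
By~\eqref{eq:hall}, the sum of $w$ over a light block is at least $\ell^2W/a$, so its mean there is at least $1/(40a^2)$. On the other blocks $w=0$. The density $\xi$ is constant on each block, lies in $[0,1]$, and has mean at least $1/2$. Lemma~\ref{lem:light} now gives $\E[w\xi]\ge(1/2-1/6)/(40a^2)$, and~\eqref{eq:level} finishes the proof.
\end{proof}

Lemmas~\ref{lem:upper} and~\ref{lem:lower} give $1/(120a^2)\le O(\sigma C)=O(1/(c_2a^2))$, which is false for large $c_2$. We have proved the following.

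\begin{lemma}\label{lem:no}
If the formula is unsatisfiable, every placement costs more than $Cn$.
\end{lemma}

\subsection{From points to strings}

The last step uses two standard encodings. The first rests on the fourth moment method~\cite{Ber}, and padding similar to the second appears in~\cite{BMP}.

\begin{lemma}\label{lem:strings}
In time $n^{O(1)}$, the points can be mapped to binary strings of equal length whose Hamming distances equal the Euclidean distances up to a common scaling and a factor of $\sqrt3$. Moreover, any binary synchronous instance can be turned in polynomial time into a binary asynchronous instance with the same $n$ and the same optimum.
\end{lemma}

\begin{proof}
After multiplication by $k$, our vectors are integral, and both their dimension and their entries are $n^{O(1)}$. Take a $4$-wise independent family of sign vectors $s$ of polynomial size~\cite{ABI}. For every $v$ we have $\E\langle s,v\rangle^2=\|v\|^2$ and $\E\langle s,v\rangle^4\le3\|v\|^4$. H\"older's inequality gives $\|v\|/\sqrt3\le\E|\langle s,v\rangle|\le\|v\|$. Encode a vector $v$ by writing each integer $\langle s,v\rangle$, plus a common offset, in unary in a field of fixed width.

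For the second statement, let the strings have length $h$. Replace each $0$ by $0^h$ and each $1$ by $0^h1$. Under the natural embeddings into $(0^h1)^h$, every edge costs the original Hamming distance.

No other embeddings do better. If two strings share a position for $1$'s that come from different bits, then their numbers of zeros before that position differ by at least $h$. The edge then costs at least $h$. Otherwise, each bit in which the original strings differ yields a position used by only one of the two strings.
\end{proof}

Putting the lemmas together gives our main result.

\begin{theorem}\label{thm:hard}
Consider metric placement in Euclidean space, synchronous border minimization over $\{0,1\}$, and asynchronous border minimization over $\{0,1\}$. Each is NP-hard to approximate within any constant. There is a constant $c>0$ such that none has a polynomial-time $(\log n)^c$-approximation unless $\mathbf{NP}\subseteq\mathbf{DTIME}(2^{\mathrm{polylog}\,n})$.
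\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:yes}, \ref{lem:no} and~\ref{lem:strings}, the reduction has gap at least $C/(8\sqrt3)$ for all three problems. We have
\[
\log n=2(k+1)\log W\le C^{O(1)}\log m,
\]
and the running time is $m^{C^{O(1)}}$. For constant $C$ this is polynomial. For $C=\lceil\log m\rceil$ it is quasi-polynomial, and $\log n\le C^{O(1)}$, so the gap exceeds $(\log n)^c$ for some absolute $c>0$ and all large $m$. In both cases the assumption $m\ge k$ holds for all large $m$.
\end{proof}

\section{$O(\log n)$-approximation for all three problems}

Let $d$ be the given metric. In the asynchronous problem, let $d(s,s')=|s|+|s'|-2\,\mathrm{lcs}(s,s')$ be the insertion--deletion distance, where $\mathrm{lcs}$ is the length of a longest common subsequence. The positions shared by two embedded strings spell a common subsequence, so an edge costs at least the distance between its strings. In all three problems, then, some placement has total $d$-length at most $\OPT$.

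We use the tree embedding theorem of Fakcharoenphol, Rao and Talwar~\cite{FRT}, with the derandomization of~\cite{CCGGP} and with Steiner points removed as in~\cite{Gup}. Given a metric $d$ on $n$ points, it computes in polynomial time a distribution on polynomially many weighted trees $\mathcal T$ whose vertices are the points. Every tree satisfies $d_{\mathcal T}\ge d$, and every pair of points satisfies $\E\,d_{\mathcal T}\le O(\log n)\,d$. Repeated points are joined by edges of weight zero.

\subsection{Algorithm}

Split the grid into four rectangles by halving its rows and its columns as evenly as possible. Recurse to depth $\lceil\log_2N\rceil$, dropping empty rectangles. Listing the leaves in depth-first order gives the \emph{quadtree order} of the cells.

For each tree $\mathcal T$ in the distribution, we perform the following steps. We output the cheapest solution found.
\begin{enumerate}
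\item Root $\mathcal T$, list its vertices in depth-first preorder, and place them in the cells in quadtree order.
\item In the asynchronous problem, also align the strings along $\mathcal T$, as in~\cite{BMP}. Start with the root as the supersequence. Embed each child by reusing its parent's positions on a longest common subsequence, and inserting new positions for its other letters.
\end{enumerate}
In the second step, a parent and its child differ in exactly as many positions as their distance under $d$, and later insertions do not change this. By the triangle inequality, any two strings differ in at most as many positions as their distance under $d_{\mathcal T}$. Hence in all three problems the cost is at most the total $d_{\mathcal T}$-length of the placement.

\subsection{Analysis}

For a set $F$ of cells, let $\partial F$ be the number of grid edges leaving it, and put $b(F)=\sqrt{\min(|F|,n-|F|)}$.

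\begin{lemma}\label{lem:iso}
Every set $F$ has $\partial F\ge b(F)$. If $F$ is an interval of the quadtree order, then $\partial F=O(b(F))$.
\end{lemma}

\begin{proof}
Call a row or column \emph{mixed} if it meets both $F$ and its complement. Suppose $\partial F<b(F)$. Then fewer than $b(F)<N$ rows, and fewer than $b(F)$ columns, are mixed. The unmixed rows and columns cross one another, so they all lie on the same side of the cut. The other side is confined to the crossings of mixed rows with mixed columns. It therefore has fewer than $b(F)^2$ cells, a contradiction.

Now let $F$ be an interval, and partition it into maximal rectangles of the recursion. At each depth at most two rectangles are partly in $F$, so the partition has at most six rectangles of each depth. A rectangle of depth $i$ has sides between $N/2^{i+1}$ and $2N/2^i$, so it can lie in $F$ only if $N/2^i\le2\sqrt{|F|}$. Summing the perimeters as a geometric series gives $\partial F=O(\sqrt{|F|})$. The complement of $F$ is a union of two intervals, so also $\partial F=O(\sqrt{n-|F|})$.
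\end{proof}

\begin{theorem}\label{thm:alg}
Metric placement, synchronous border minimization and asynchronous border minimization have deterministic polynomial-time $O(\log n)$-approximations, over any alphabet.
\end{theorem}

\begin{proof}
Fix $\mathcal T$ and any placement. For a tree edge $e$ of weight $w_e$, let $F_e$ be the set of cells holding the subtree below $e$. The total $d_{\mathcal T}$-length of the placement is $\sum_ew_e\,\partial F_e$.

The number $b(F_e)$ does not depend on the placement, and in our placement every $F_e$ is an interval of the quadtree order. By Lemma~\ref{lem:iso}, our placement minimizes the total $d_{\mathcal T}$-length up to a constant factor.

Compare it with a fixed placement of total $d$-length at most $\OPT$. That placement has expected total $d_{\mathcal T}$-length $O(\log n)\OPT$. So for some tree in the distribution, our solution costs $O(\log n)\OPT$.
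\end{proof}

\section{Conclusion and open problems}

We have shown that the best polynomial-time ratio for border minimization on a square array is $(\log n)^{\Theta(1)}$, unless NP has quasi-polynomial time algorithms. In particular, the constant ratio available on a single row does not extend to two dimensions unless $\mathbf{P}=\mathbf{NP}$.

The exponent remains open. Our constant $c$ is small, and we have not tried to optimize it. It would be interesting either to beat $O(\log n)$ or to show that this ratio is optimal.

Our hard instances also use long probes and points of high dimension. They leave open whether a constant ratio is possible for probes of length $O(\log n)$, or for points in a Euclidean space of fixed dimension.

\end{document}
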